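\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{array}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defs}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Cmax}{C_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Aone}{\textup{(A1)}}
\newcommand{\Aonec}{\textup{(A1$^{\circ}$)}}
\newcommand{\Atwo}{\textup{(A2)}}
\newcommand{\Athree}{\textup{(A3)}}
\newcommand{\busy}{\mathrm{busy}}
\newcommand{\idle}{\mathrm{idle}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PLACE}{\textup{\textsc{Place}}}
\newcommand{\BEST}{\textup{\textsc{BestPlace}}}
\newcommand{\STRETCH}{\textup{\textsc{Stretch}}}

\title{Load-Aware Allotments for Malleable Tasks with Precedence Constraints:\\ Ratio $2.617$ and Asymptotic Ratio $2$}
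\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-preemptive makespan minimization for malleable (moldable) tasks with arbitrary precedence constraints on $m$ identical processors. For monotone tasks whose work is convex in the processing time, Chen recently proved the approximation ratio $3.0162$, and Jansen and Ohnesorge proved $2.8027$. Both round a linear program task by task, cap the allotments and apply list scheduling. We give two deterministic polynomial-time algorithms in which the allotment of a task depends on the load created by the other tasks. The first has ratio $2.617$ for every $m$, and ratio $2.563$ if the speedup functions are concave. The second has ratio $2+O((\log m/m)^{1/3})$ and does not need convexity, so it applies to all monotone tasks. For these the best reported ratio was $\approx3.4143$, even for large $m$. The limit $2$ is optimal under a variant of the Unique Games Conjecture. It also follows that the integrality gap of the standard linear program tends to $2$ as $m$ grows.
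\end{abstract}

\section{Introduction}\label{sec:introduction}
A parallel program can use its processors in two ways: it can run several tasks side by side, or it can give several processors to one task. The model of \emph{malleable tasks}~\cite{Turek92}, also called moldable tasks, leaves this choice to the scheduler. Each task receives a number of processors, its \emph{allotment}, and holds them until it completes. A directed acyclic graph (DAG) prescribes precedence constraints, and the objective is the makespan on $m$ identical processors.

For tasks that cannot be sped up, this is the problem $P|prec|C_{\max}$. Graham's list scheduling~\cite{Graham66} approximates it within $2-1/m$, and Svensson~\cite{Svensson11} showed that no constant below $2$ is achievable under a variant of the Unique Games Conjecture. The known algorithms for malleable tasks lose more than this factor, for two reasons. Rounding fractional allotments lengthens paths or adds work, and a task that waits for many processors leaves some of them idle. We reduce these losses for every $m$ and show that both vanish as $m$ grows.

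\subsection{Previous work}
\textbf{Monotone tasks.} A task is monotone if additional processors never increase its processing time and never decrease its work. For such tasks Lep\`ere, Trystram and Woeginger~\cite{Lepere02} obtained the ratio $3+\sqrt5$. Their algorithm computes allotments with Skutella's method for time--cost tradeoffs~\cite{Skutella98}, caps them at a fixed fraction of $m$ and runs list scheduling. The last two steps alone account for a factor $(3+\sqrt5)/2\approx2.618$. Jansen and Zhang~\cite{Jansen06} improved the ratio to $\approx4.7306$. Chen~\cite{Chen18} reported an iterative method whose ratio approaches $\approx3.4143$.

\textbf{Concave speedup and convex work.} Jansen and Zhang~\cite{Jansen12} proved the ratio $\approx3.2919$ for concave speedup functions. Chen and Chu~\cite{Chen13} proved $2+\sqrt2$ for the larger class of monotone tasks whose work is convex in the processing time. Chen~\cite{Chen26} introduced speedup-aware rounding, which takes the slower of two neighboring allotments whenever it exceeds the fractional time by a factor of at most $a$. It gives $\approx3.0162$ for convex work and $\approx2.9739$ for concave speedup. He also showed that his analysis stays above $(3+\sqrt5)/2$ for every rounding rule. Independently, Jansen and Ohnesorge~\cite{JO26} used the same rule, averaged over a family of thresholds and caps, and obtained $2.802671$ for convex work. To our knowledge this is the best previous ratio for both classes.

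\textbf{Preemptive schedules.} If tasks may be preempted and may change their allotments, Makarychev and Panigrahi~\cite{Makarychev14} achieve $2+\varepsilon$ for concave speedup. Our schedules use neither freedom.

\subsection{Contributions}
We start from the same linear program (LP) as~\cite{Jansen12,JO26}. Besides its processing times and works, we use its start times, which indicate the tasks that compete for processors. Table~\ref{tab:summary} summarizes the results.

\begin{itemize}
\item \textbf{Convex work.} We obtain the ratio $2.617<(3+\sqrt5)/2$ for every $m$ (Theorem~\ref{thm:convex}). The algorithm has no cap. It places the tasks one at a time and weighs an early start on few processors against a later start on many. A potential function replaces the usual critical-path argument.
\item \textbf{Concave speedup.} The same algorithm has ratio $2.563$ for every $m$ (Theorem~\ref{thm:concave}).
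\item \textbf{Asymptotic ratio $2$ without convexity.} For all monotone tasks we obtain the ratio $2+O((\log m/m)^{1/3})$ (Theorem~\ref{thm:large}). The algorithm inserts pauses into the LP schedule, of total length about the LP work divided by $m$. Every task then has a time window in which it can be placed independently of the others. The bound does not depend on the number of tasks or on their processing times.
\item \textbf{Optimality of the limit.} Under the hypothesis of~\cite{Svensson11}, the constant $2$ cannot be lowered, however large $m$ is required to be. Unconditionally, the integrality gap of the LP tends to $2$ (Proposition~\ref{prop:limits}). This determines, for $m\to\infty$, a value left open in~\cite{Chen26}.
\end{itemize}

\begin{table}[t]
\caption{Approximation ratios. The assumptions are defined in Section~\ref{sec:model}.}
\label{tab:summary}
\vspace{2mm}
\centering
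\small
\begin{tabular}{>{\raggedright\arraybackslash}p{4.3cm}>{\raggedright\arraybackslash}p{5cm}>{\raggedright\arraybackslash}p{5.5cm}}
\toprule
Setting & Previous ratios & This paper\\
\midrule
Convex work, every $m$ & $3.0162$~\cite{Chen26}; $2.8027$~\cite{JO26} & $2.617$ (Theorem~\ref{thm:convex})\\
Concave speedup, every $m$ & $2.9739$~\cite{Chen26}; $2.8027$~\cite{JO26} & $2.563$ (Theorem~\ref{thm:concave})\\
Convex work or concave speedup, $m\to\infty$ & $2.8027$~\cite{JO26} & $2+o(1)$ (Theorem~\ref{thm:large})\\
Monotone tasks, $m\to\infty$ & $4.7306$~\cite{Jansen06}; $3.4143$ as reported in~\cite{Chen18} & $2+o(1)$ (Theorem~\ref{thm:large})\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Ideas taken from earlier work.} Placing tasks in an order read from an LP is standard; see~\cite{Queyranne06}. For tasks with small allotments, our first analysis uses the rounding rule of~\cite{Chen26,JO26} with a random threshold. Random thresholds appear in~\cite{Skutella98}. Their use in the present model, including the form of the distributions and the separate treatment of large allotments, is due to~\cite{JO26}. The pauses of our second algorithm are the dual prices of a discretized proportional fairness program~\cite{Eisenberg59,Kelly97}; Garg et al.~\cite{Garg19} used such programs for a different scheduling problem with precedence constraints. The final step of that algorithm adapts randomized rounding with alteration on a line~\cite{Calinescu11} and is derandomized as in~\cite{Raghavan88}.

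\textbf{Organization.} Section~\ref{sec:model} introduces the model and the LP, and Section~\ref{sec:algorithm} describes the first algorithm. Sections~\ref{sec:single} and~\ref{sec:general} analyze one task and then the whole schedule. Sections~\ref{sec:convex} and~\ref{sec:concave} derive the ratios $2.617$ and $2.563$. Section~\ref{sec:large} contains the second algorithm and can be read directly after Section~\ref{sec:model}. Section~\ref{sec:limits} gives the lower bounds, and Section~\ref{sec:conclusion} states what remains open.

\section{Model and Preliminaries}\label{sec:model}

\subsection{The scheduling problem}
An instance consists of $m$ processors, a DAG on the tasks $1,\dots,n$, and rational processing times $p_j(l)>0$ for $l=1,\dots,m$. These times are listed explicitly, so $m$ is at most the input size. The \emph{work} of task $j$ on $l$ processors is $W_j(l)=l\,p_j(l)$. We write $i\prec j$ for an arc of the DAG.

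A schedule gives task $j$ an allotment $l_j$ and a start time $S_j\ge0$. The task uses $l_j$ processors throughout $[S_j,C_j)$, where $C_j=S_j+p_j(l_j)$. At most $m$ processors may be in use at any time, and $i\prec j$ requires $C_i\le S_j$. The makespan is $\Cmax=\max_jC_j$, and $\OPT$ is its minimum. We write $u^+=\max\{u,0\}$.

\subsection{Assumptions}
An allotment $l$ is \emph{non-dominated} for task $j$ if $l=1$ or $p_j(l)<p_j(l-1)$. We keep the labels of~\cite{Chen26} for the following conditions on all tasks.
\begin{itemize}
\item[\Aone] $p_j(l)$ is non-increasing in $l$.
\item[\Aonec] $p_j(l)$ strictly decreases up to some allotment and is constant from there on.
\item[\Atwo] $W_j(l)$ is non-decreasing in $l$.
\item[\Athree] The piecewise linear function through the points $(p_j(l),W_j(l))$ with $l$ non-dominated is convex.
\end{itemize}
\emph{Monotone} means \Aone\ and \Atwo, and \emph{convex work} means \Aone, \Atwo\ and \Athree. The speedup $p_j(1)/p_j(l)$, extended by $0$ at $l=0$, is non-decreasing and concave if and only if \Aonec, \Atwo\ and \Athree\ hold~\cite{Chen26}.

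\subsection{The linear programming relaxation}
We use the assignment form of the relaxation~\cite{Jansen12,JO26}, written with start times $\sigma_j$:
\begin{equation}\tag{P}\label{lp}
\begin{aligned}
\min\ & C\\
\text{s.t.}\ & \textstyle\sum_l\theta_{jl}=1,\quad x_j=\sum_l\theta_{jl}\,p_j(l),\quad w_j=\sum_l\theta_{jl}\,W_j(l) && \forall j,\\
& \sigma_i+x_i\le\sigma_j && \forall i\prec j,\\
& \sigma_j\ge0,\quad \sigma_j+x_j\le C && \forall j,\\
& \textstyle\sum_jw_j\le mC,\qquad \theta\ge0.
\end{aligned}
\end{equation}
Every schedule yields a solution with $C=\Cmax$, so the optimal value satisfies $C^*\le\OPT$. We fix an optimal solution and number the tasks so that $\sigma_1\le\dots\le\sigma_n$. Since all $x_i$ are positive, $i\prec j$ implies $i<j$. From $W_j(l)\le m\,p_j(l)$ we get
\begin{equation}\label{eq:mx}
w_j\le m\,x_j.
\end{equation}

\subsection{Integral and fractional tasks}\label{sec:blocks}
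This subsection and Sections~\ref{sec:algorithm}--\ref{sec:concave} assume \Aone, \Atwo\ and \Athree. We omit the index $j$ when the task is fixed.

Weight on a dominated allotment can be moved to the smallest allotment with the same processing time. By \Athree, all weight can then be moved to the one or two non-dominated allotments whose times are next to $x$. Neither step changes $x$ or increases $w$. We may therefore assume that each task is of one of two types.
\begin{itemize}
\item An \emph{integral} task has $x=p(s)$ and $w=W(s)$ for some allotment $s$.
\item A \emph{fractional} task has positive weight on exactly two allotments $s$ and $q+1$, where $s\le q$ and $p(s)=\dots=p(q)>p(q+1)$.
\end{itemize}
In both cases $W(s)\le w$. Under \Aonec\ every fractional task has $s=q$.

When we discuss one fractional task, we measure time in units of $p(s)$ and put
\[
r=p(q+1),\qquad z=1-x,\qquad \Delta=W(q+1)-W(s)=(q+1)r-s\ge0.
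\]
Then $0<z<1-r$, the weight of the allotment $q+1$ is $z/(1-r)$, and
\begin{equation}\label{eq:block}
w=s+\frac{z}{1-r}\,\Delta,\qquad (q+1)r\ge q.
\end{equation}
The second relation is $W(q+1)\ge W(q)$.

\begin{fact}\label{fact:slow}
Every fractional task satisfies $p(s)-x\le w/(q(q+1))$.
\end{fact}
\begin{proof}
By~\eqref{eq:block}, $1-r\le1/(q+1)$. The allotment $q+1$ thus has weight at least $(q+1)z$ and work at least $q$. Hence $w\ge q(q+1)z$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}
The procedure $\PLACE(a,M)$ has a time factor $a\ge1$ and a \emph{target load} $M\in(0,m]$, both rational. We write $\rho=m-M$. The procedure tolerates $\rho$ idle processors and accounts for all idleness beyond that level.

The tasks are placed in the order $1,\dots,n$ with non-decreasing start times. Let $\busy_j(t)$ be the number of processors that the tasks $1,\dots,j$ use at time $t$, and let $S_0=0$. When task $j$ is considered, define
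\[
R_j=\max\big(\{S_{j-1}\}\cup\{C_i:i\prec j\}\big),\qquad \idle(t)=m-\busy_{j-1}(t).
\]
All earlier tasks have started by time $R_j$. Hence $\idle$ is a non-decreasing, right-continuous step function on $[R_j,\infty)$ that eventually equals $m$. Put
\[
S(l)=\min\{t\ge R_j:\idle(t)\ge l\},\qquad e(t)=\int_{R_j}^t(\idle(u)-\rho)^+\,du.
\]
The function $e$ is continuous and non-decreasing, and its slope is at most $M$. The \emph{charge} of the allotment $l$ is
\begin{equation}\label{eq:charge}
\chi(l)=\max\Big\{\,W_j(l)+e\big(S(l)\big),\ \ e\big(S(l)+p_j(l)\big)-aMx_j\Big\}.
\end{equation}
The first term is the work of the task plus the area wasted while it waits. The second term is the area that could be lost if all later tasks had to wait for its completion, reduced by an allowance for its LP processing time.

\begin{algorithm}[h]
\caption{$\PLACE(a,M)$}\label{alg:place}
\begin{algorithmic}[1]
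\REQUIRE an optimal solution of \eqref{lp} as in Section~\ref{sec:blocks}, with $\sigma_1\le\dots\le\sigma_n$
\FOR{$j=1,\dots,n$}
\STATE choose $l_j\in\{1,\dots,m\}$ that minimizes the charge~\eqref{eq:charge}
\STATE start task $j$ on $l_j$ processors at time $S_j=S(l_j)$, and put $\chi_j=\chi(l_j)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The schedule is feasible: $S_j\ge R_j$ gives the precedence constraints, and the monotonicity of $\idle$ gives the capacity constraint.

The complete algorithm, \BEST, solves \eqref{lp} once and proceeds as follows.
\begin{itemize}
\item For $m\ge5$, it runs $\PLACE(a,19m/25)$ for every multiple $a$ of $10^{-4}$ in $[1,1.36]$ and returns the shortest schedule.
\item For $m\in\{3,4\}$ it runs $\PLACE(1,m-1)$, and for $m\le2$ it runs $\PLACE(1,m)$.
\end{itemize}

\textbf{Running time.} There is a constant number of runs. Each evaluates $nm$ charges on step functions with at most $n$ steps. All start and completion times are sums of input numbers, so the running time is polynomial.

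\section{Placing a Single Task}\label{sec:single}
We give two bounds on the charge $\chi_j$. Both hold regardless of how the earlier tasks were placed.

\begin{lem}[Small allotments]\label{lem:small}
If $l\le\rho+1$, then $\chi_j\le\max\{W(l),\,M(p(l)-ax)\}$.
\end{lem}
\begin{proof}
On $[R_j,S(l))$ we have $\idle(t)\le l-1\le\rho$. Hence $e(S(l))=0$ and $e(S(l)+p(l))\le Mp(l)$. Substitute these into~\eqref{eq:charge}.
\end{proof}

A large allotment may cause a long wait. The next lemma shows that if waiting wastes much area, then there is room to start the task earlier on fewer processors. Define
\begin{equation}\label{eq:gamma}
\zeta(a)=\rho\Big(\frac am+\frac1M\Big),\qquad \gamma(a)=\zeta(a)-1-\ln\zeta(a).
\end{equation}

\begin{lem}[Placement lemma]\label{lem:wide}
Let $0<\zeta(a)<1$. If some allotment $s$ satisfies $W(s)\le w$ and $p(s)\le ax+w/M$, then $\chi_j\le(1+\gamma(a))\,w$.
\end{lem}
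\begin{proof}
Write $\zeta=\zeta(a)$ and $\gamma=\gamma(a)>0$, and let $H=ax+w/M$. By~\eqref{eq:mx}, $H\ge\zeta w/\rho$. The function $e$ is continuous, starts at $0$ and is unbounded, so there is a time $t^*$ with $e(t^*)=\gamma w$. We claim that
\begin{equation}\label{eq:rectangle}
\idle(t)\,(t^*+H-t)\ge w\qquad\text{for some }t\in[R_j,t^*].
\end{equation}
Suppose not. Then $\idle(t)<w/(t^*+H-t)$ on the whole interval, and the substitution $v=t^*+H-t$ gives
\[
\gamma w=e(t^*)<\int_H^\infty\Big(\frac wv-\rho\Big)^+dv\le\int_{\zeta w/\rho}^{w/\rho}\Big(\frac wv-\rho\Big)dv=w(\zeta-1-\ln\zeta)=\gamma w.
\]
The first inequality is strict because $e(t^*)>0$, so that $\idle(t)>\rho$ on a set of positive length. This contradiction proves~\eqref{eq:rectangle}.

Take such a time $t$ and let $l=\min\{s,\idle(t)\}\ge1$. Then $S(l)\le t\le t^*$, and $W(l)\le w$ by \Atwo. The first term of $\chi(l)$ is therefore at most $w+\gamma w$.

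If $l=s$, then $p(l)\le H$. If $l=\idle(t)$, then $p(l)\le w/l\le t^*+H-t$. In both cases $S(l)+p(l)\le t^*+H$. The second term of $\chi(l)$ is therefore at most
\[
e(t^*)+MH-aMx=\gamma w+w.\qedhere
\]
\end{proof}

\section{A Bound for Every Number of Processors}\label{sec:general}
We first show that the charges pay for the makespan, and then average over the parameter $a$.

\begin{lem}[Makespan inequality]\label{lem:potential}
The schedule of $\PLACE(a,M)$ satisfies
\[
\Cmax\le a\,C^*+\frac1M\sum_{j=1}^n\chi_j.
\]
\end{lem}
\begin{proof}
For $j=0,\dots,n$ let
\[
\Phi_j(t)=Mt+\int_t^\infty\min\{M,\busy_j(u)\}\,du,\qquad X_j=\sum_{i\le j}\chi_i.
\]
The slope of $\Phi_{j-1}$ is $(M-\busy_{j-1})^+=(\idle-\rho)^+$. With the function $e$ of step $j$, we thus have $\Phi_{j-1}(t)=\Phi_{j-1}(R_j)+e(t)$ for $t\ge R_j$. Task $j$ adds the area $W_j(l_j)$ to the schedule, all of it before $C_j$. Hence
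\begin{equation}\label{eq:increase}
\Phi_j(t)\le\Phi_{j-1}(t)+W_j(l_j)\quad\text{for all }t,\qquad \Phi_j(C_j)=\Phi_{j-1}(C_j).
\end{equation}
Put $\sigma_0=0$. We prove by induction on $j$ that
\begin{align}
\Phi_j(S_j)&\le aM\sigma_j+X_j,\label{eq:inv1}\\
\Phi_j(C_i)&\le aM(\sigma_i+x_i)+X_j\qquad(1\le i\le j).\label{eq:inv2}
\end{align}
For $j=0$ both sides of~\eqref{eq:inv1} vanish.

Let $j\ge1$. Either $R_j=S_{j-1}$, where $\sigma_{j-1}\le\sigma_j$, or $R_j=C_i$ for some $i\prec j$, where $\sigma_i+x_i\le\sigma_j$. In both cases the induction hypothesis gives $\Phi_{j-1}(R_j)\le aM\sigma_j+X_{j-1}$. By~\eqref{eq:increase} and~\eqref{eq:charge},
\begin{align*}
\Phi_j(S_j)&\le\Phi_{j-1}(R_j)+e(S_j)+W_j(l_j)\le aM\sigma_j+X_{j-1}+\chi_j,\\
\Phi_j(C_j)&=\Phi_{j-1}(R_j)+e(C_j)\le aM\sigma_j+X_{j-1}+\chi_j+aMx_j.
\end{align*}
These are~\eqref{eq:inv1} and the case $i=j$ of~\eqref{eq:inv2}. For $i<j$, the left side of~\eqref{eq:inv2} grows by at most $W_j(l_j)\le\chi_j$, and the right side grows by $\chi_j$. This completes the induction.

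Finally, apply~\eqref{eq:inv2} with $j=n$ to a task $i$ that completes last. Then $\Phi_n(C_i)=M\Cmax$ and $\sigma_i+x_i\le C^*$.
\end{proof}

\begin{lem}[At most four processors]\label{lem:four}
For $m\le4$, \BEST\ satisfies $\Cmax\le\frac52C^*$.
\end{lem}
\begin{proof}
Here $a=1$. We bound the charges with Lemma~\ref{lem:small}, and then use Lemma~\ref{lem:potential} and $\sum_jw_j\le mC^*$.

For $m\le2$ we have $M=m$, and we take $l=1$. Then $p(1)=W(1)\le w$, and $M(p(1)-x)\le(m-1)w\le w$ by~\eqref{eq:mx}. Hence $\chi_j\le w$ and $\Cmax\le2C^*$.

For $m\in\{3,4\}$ we have $\rho=1$, so Lemma~\ref{lem:small} applies to $l\le2$. There are three cases.
\begin{itemize}
\item If $s\ge3$, take $l=2$. Then $W(2)\le w$ and $M(p(2)-x)\le(m-1)(\frac12-\frac1m)w\le w$.
\item If $s\le2$ and the task is integral or has $q(q+1)\ge M$, take $l=s$. Fact~\ref{fact:slow} gives $\chi_j\le w$.
\item Otherwise $m=4$ and $s=q=1$. If $z\le1/3$, then $l=1$ gives $\chi_j\le\max\{1,3z\}\le w$. If $z>1/3$, then $1/2\le r<2/3$, so $\Delta<1/3$ and $w\ge1+2\Delta/3$ by~\eqref{eq:block}. Now $l=2$ gives $\chi_j\le1+\Delta\le\frac{12}{11}w$.
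\end{itemize}
The ratio is thus at most $1+\frac32$ for $m=3$, and at most $1+\frac43\cdot\frac{12}{11}<\frac52$ for $m=4$.
\end{proof}

From here through Section~\ref{sec:concave}, let $M=19m/25$ and $\rho=6m/25$. Then
\[
\zeta(a)=\frac6{25}\Big(a+\frac{25}{19}\Big)
\]
does not depend on $m$. On $[1,1.36]$ we have $0<\zeta(a)<1$, so $\gamma$ is decreasing there.

\begin{defs}[Admissible distribution]\label{def:admissible}
Let $b\ge76/75$. A random variable $Z$ with values in $[0,11/42]$ is \emph{$b$-admissible} if
\begin{itemize}
\item[(D1)] $\Ex\big[\gamma\big(1/(1-Z)\big)\big]\le b-1$, and
\item[(D2)] $\displaystyle\Pr[Z<z]\le\frac{(b-1)s}{\Delta}+\frac{bz}{1-r}$ for every fractional task with $\Delta>0$.
\end{itemize}
\end{defs}

Condition (D2) is the condition of~\cite{JO26} on the average rounded work. Condition (D1) bounds the cost of waiting. No task incurs both costs, so one factor $b$ covers them.

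\begin{thm}[General bound]\label{thm:general}
If $m\ge5$ and $Z$ is $b$-admissible, then \BEST\ satisfies
\[
\Cmax\le\Big(\Ex\Big[\frac1{1-Z}\Big]+\frac{25}{19}\,b+10^{-4}\Big)C^*.
\]
\end{thm}
\begin{proof}
Let $a$ be $1/(1-Z)$ rounded up to a multiple of $10^{-4}$. Since $1/(1-Z)\le42/31<1.36$, \BEST\ tries every possible value of $a$. We show that $\Ex[\chi_j]\le b\,w_j$ for every task in the run with this random parameter.

\emph{Case 1: the task is integral, or $q(q+1)\ge M$.} By Fact~\ref{fact:slow}, $p(s)\le x+w/M$. Lemma~\ref{lem:wide} gives $\chi_j\le(1+\gamma(a))w$. The claim follows from (D1), because $\gamma$ is decreasing.

\emph{Case 2: the task is fractional and $q\le\rho$.} Lemma~\ref{lem:small} applies to both $s$ and $q+1$. If $Z\ge z$, then $ax\ge(1-z)/(1-Z)\ge1=p(s)$, so $\chi_j\le s$. In any case $p(q+1)\le ax$, so $\chi_j\le s+\Delta$. Hence, by (D2) and~\eqref{eq:block},
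\[
\Ex[\chi_j]\le s+\Delta\Pr[Z<z]\le b\Big(s+\frac{z}{1-r}\Delta\Big)=b\,w.
\]

\emph{Case 3: the task is fractional, $q>6m/25$ and $q(q+1)<19m/25$.} Dividing the two inequalities gives $q+1<19/6$, and $m\ge5$ gives $q>1$. Hence $q=2$, which forces $m=8$. Now $s\le2\le\rho+1$, so Lemma~\ref{lem:small} and Fact~\ref{fact:slow} give $\chi_j\le\max\{w,Mw/6\}=\frac{76}{75}w\le b\,w$.

By Lemma~\ref{lem:potential}, the expected makespan of the run is at most $\Ex[a]\,C^*+b\,mC^*/M$. The shortest schedule among all runs is no longer than this expectation.
\end{proof}

\section{Choosing the Distribution of \texorpdfstring{$a$}{a}}\label{sec:convex}
The distribution is used only in the analysis. The next lemma reduces (D1) to a bound on $\Ex[Z]$.

\begin{lem}\label{lem:jensen}
If $Z$ takes values in $[0,11/42]$, then $\Ex[\gamma(1/(1-Z))]\le\gamma(1/(1-\Ex[Z]))$.
\end{lem}
\begin{proof}
Let $c=25/19$. Then $\gamma'(a)=6/25-1/(a+c)$ and $\gamma''(a)=1/(a+c)^2$. With $a=1/(1-z)$, the second derivative of $z\mapsto\gamma(1/(1-z))$ equals
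\[
a^3\big(a\gamma''(a)+2\gamma'(a)\big)=a^3\Big(\frac{12}{25}-\frac{a+2c}{(a+c)^2}\Big).
\]
The last fraction decreases in $a$ and exceeds $0.55$ at $a=1.36$. The function is therefore concave on $[0,11/42]$, and Jensen's inequality applies.
\end{proof}

The following estimate is a version of the envelope bound of~\cite{JO26}.

\begin{lem}\label{lem:envelope}
Consider a fractional task with $\Delta>0$, and put $D=b-1$ and $A=bz$. The right-hand side of \textup{(D2)} is at least
\begin{itemize}
\item[(a)] $(\sqrt D+\sqrt{2A})^2$, if $s=q$;
\item[(b)] $F(A)$, if $s<q$, where $F(A)=2A+2\sqrt{AD}$ for $A\le D$ and $F(A)=D+3A$ for $A\ge D$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Here $\Delta<1$ and $1-r=(1-\Delta)/(q+1)$. The right-hand side is thus at least $D/\Delta+2A/(1-\Delta)$. The Cauchy--Schwarz inequality gives the claim.

(b) By~\eqref{eq:block}, $\Delta\ge q-s\ge1$, and $u=(q+1)(1-r)$ lies in $(0,1]$. Since $(1-u)(q+1-u)\ge0$, we have $u(q+2-u)\le q+1$. Therefore
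\[
\frac1{1-r}=\frac{q+1}{u}\ge q+2-u=\Delta+s+1\ge\Delta+2.
\]
The right-hand side of (D2) is thus at least $D/\Delta+(\Delta+2)A$. The minimum of this expression over $\Delta\ge1$ is $F(A)$.
\end{proof}

\begin{thm}[Convex work]\label{thm:convex}
Under \Aone, \Atwo\ and \Athree, \BEST\ satisfies $\Cmax\le2.617\,C^*\le2.617\,\OPT$ for every $m$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:four} we may assume $m\ge5$. Let $b=28/25$ and $D=3/25$. Let $Z\ge0$ have the continuous distribution function $G(z)=\min\{1,F(bz)\}$. It reaches $1$ at $z_0=(1-D)/(3b)=11/42$. On $[0,z_0]$,
\begin{equation}\label{eq:tail}
1-G(z)=3b(z_0-z)+\big((\sqrt D-\sqrt{bz})^+\big)^2.
\end{equation}
The last term vanishes for $z\ge D/b$, where $D/b<z_0$, and its integral is $D^2/(6b)$.

\emph{Condition (D2).} By Lemma~\ref{lem:envelope}, it suffices to check that
\[
\min\{1,F(A)\}\le(\sqrt D+\sqrt{2A})^2=D+2A+2\sqrt{2AD}.
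\]
This is clear for $A\le D$. For $D\le A\le8D$ it follows from $A\le2\sqrt{2AD}$. For $A\ge8D$ the right side is at least $25D>1$.

\emph{Condition (D1).} Integrating~\eqref{eq:tail} gives
\[
\Ex[Z]=\frac{(1-D)^2+D^2}{6b}=\frac{493}{4200}>0.117.
\]
Hence $\zeta(1/(1-\Ex[Z]))>0.5875=47/80$. By Lemma~\ref{lem:jensen}, the left side of (D1) is at most $\ln(80/47)-33/80<0.1194<D$.

\emph{The ratio.} For $z\le D/b$ we have $(1-z)^{-2}\le b^2$. Together with~\eqref{eq:tail} this gives
\begin{align*}
\Ex\Big[\frac1{1-Z}\Big]=1+\int_0^{z_0}\frac{1-G(z)}{(1-z)^2}\,dz
&\le1+3b\Big(\ln\frac1{1-z_0}-z_0\Big)+\frac{bD^2}{6}\\
&=0.12+3.36\ln\frac{42}{31}+0.002688<1.1431.
\end{align*}
Moreover $25b/19=28/19<1.4737$. By Theorem~\ref{thm:general}, the ratio is at most $1.1431+1.4737+0.0001<2.617$.
\end{proof}

\section{Concave Speedup}\label{sec:concave}
Under \Aonec\ only case (a) of Lemma~\ref{lem:envelope} occurs. The distribution can then put more weight near $a=1$.

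\begin{thm}[Concave speedup]\label{thm:concave}
Under \Aonec, \Atwo\ and \Athree, \BEST\ satisfies $\Cmax\le2.563\,C^*\le2.563\,\OPT$ for every $m$.
\end{thm}
\begin{proof}
Again we may assume $m\ge5$. Let $b=17/15$, $D=2/15$, $\kappa=\sqrt{2b}$ and $t_0=(1-\sqrt D)/\kappa=0.42167\ldots$. Let $Z\ge0$ have the distribution function
\[
G(z)=\min\{1,(\sqrt D+\kappa\sqrt z)^2\}.
\]
It has an atom of mass $D$ at $0$ and reaches $1$ at $t_0^2<11/42$. Condition (D2) holds by Lemma~\ref{lem:envelope}(a).

For (D1), we compute
\[
\Ex[Z]=\int_0^{t_0^2}(1-G(z))\,dz=\frac{(1-\sqrt D)^3(3+\sqrt D)}{12b}>0.063.
\]
Hence $\zeta(1/(1-\Ex[Z]))>0.57$. By Lemma~\ref{lem:jensen}, the left side of (D1) is at most $-\ln0.57-0.43<0.1322<D$.

Finally, the substitution $z=t^2$ gives
\[
\Ex\Big[\frac1{1-Z}\Big]=D+\int_0^{t_0}\frac{2\kappa(\sqrt D+\kappa t)}{1-t^2}\,dt
=D+\kappa\sqrt D\,\ln\frac{1+t_0}{1-t_0}-\kappa^2\ln(1-t_0^2).
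\]
The three terms are less than $0.13334$, $0.49449$ and $0.44379$, and $25b/19=85/57<1.49123$. These four numbers and $10^{-4}$ add up to less than $2.563$. Theorem~\ref{thm:general} completes the proof.
\end{proof}

\section{Asymptotic Ratio Two without Convexity}\label{sec:large}
In this section we assume only \Aone\ and \Atwo, and we work with an arbitrary optimal solution of \eqref{lp}. The algorithm $\STRETCH(k)$ has an integer parameter $k$ with
\begin{equation}\label{eq:k}
k\ge7,\qquad m\ge18k^3\ln k.
\end{equation}
Put $g=\lceil m/k\rceil$ and $B=m-5g$. By~\eqref{eq:k}, $m/k\ge2k+1\ge5$, and so
\begin{equation}\label{eq:gB}
g\ge2k+1,\qquad B\ge m(1-6/k)>0.
\end{equation}

\begin{algorithm}[h]
\caption{$\STRETCH(k)$}\label{alg:stretch}
\begin{algorithmic}[1]
\STATE Solve \eqref{lp} and insert pauses, so that every task obtains a window (Section~\ref{sec:windows}).
\STATE Choose an allotment for every task and cut its window into equal slots (Section~\ref{sec:slots}).
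\STATE Select one slot per task, so that little work starts at overloaded times (Section~\ref{sec:select}).
\STATE Move that work to $2g$ reserve processors, and delay later tasks as needed (Section~\ref{sec:repair}).
\end{algorithmic}
\end{algorithm}

\subsection{Pauses and windows}\label{sec:windows}
Let $I_j=[\sigma_j,\sigma_j+x_j)$ be the interval of task $j$ in the LP solution. At each point $\sigma_i$ we insert a pause of length $\psi_i\ge0$. The interval of task $j$ then grows by
\[
\Psi_j=\sum_{i:\,\sigma_i\in I_j}\psi_i.
\]
We want the LP work of every task to fit into its pauses alone, at some rate $d_j$, where the rates of overlapping tasks add up to at most $B+1$. The next lemma achieves this with almost no waste. Its proof discretizes the problem of maximizing $\sum_jw_j\ln d_j$.

\begin{lem}[Pauses]\label{lem:pauses}
One can compute in polynomial time rational numbers $\psi_i\ge0$ and $d_j\ge1/n$ such that
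\begin{itemize}
\item[(i)] $d_j\Psi_j\ge w_j$ for every $j$;
\item[(ii)] $\sum_{j:\,\sigma_i\in I_j}d_j\le B+1$ for every $i$;
\item[(iii)] $\sum_i\psi_i\le\frac1B\sum_jw_j$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the following LP, with variables $u_{jh}$ for $1\le j\le n$ and $1\le h\le nB+1$:
\[
\max\ \sum_{j,h}\frac{n\,w_j}{h}\,u_{jh}\qquad\text{s.t.}\quad\sum_{j:\,\sigma_i\in I_j}\ \sum_hu_{jh}\le nB\quad(1\le i\le n),\qquad 0\le u_{jh}\le1.
\]
It is feasible, bounded and of polynomial size. Compute optimal primal and dual solutions, and let $\psi_i$ be the dual variable of the $i$-th capacity constraint. By complementary slackness,
\[
u_{jh}<1\ \Longrightarrow\ \Psi_j\ge\frac{n\,w_j}h,\qquad\qquad u_{jh}>0\ \Longrightarrow\ \Psi_j\le\frac{n\,w_j}h,
\]
and the $i$-th constraint is tight whenever $\psi_i>0$. Put $f_j=\sum_hu_{jh}$ and $d_j=(f_j+1)/n$.

(i) Since $\sigma_j\in I_j$, we have $f_j\le nB$, so the indices $h\le\lfloor f_j\rfloor+1$ all exist. One of them has $u_{jh}<1$. Hence $\Psi_j\ge nw_j/(f_j+1)=w_j/d_j$.

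(ii) The $i$-th constraint involves at most $n$ tasks, so the sum is at most $(nB+n)/n$.

(iii) If $f_j>0$, the largest $h$ with $u_{jh}>0$ satisfies $h\ge f_j$. Hence $f_j\Psi_j\le nw_j$ for every $j$, and
\[
nB\sum_i\psi_i=\sum_i\psi_i\sum_{j:\,\sigma_i\in I_j}f_j=\sum_jf_j\Psi_j\le n\sum_jw_j.\qedhere
\]
\end{proof}

Let $\tau(t)=t+\sum_{i:\,\sigma_i<t}\psi_i$. The \emph{window} of task $j$ is $Y_j=[\tau(\sigma_j),\tau(\sigma_j+x_j))$. Its length is $y_j=x_j+\Psi_j$.

\begin{lem}[Windows]\label{lem:windows}
Let $T=(1+m/B)\,C^*$.
\begin{itemize}
\item[(a)] All windows lie in $[0,T)$.
\item[(b)] If $i\prec j$, then $Y_i$ ends no later than $Y_j$ begins.
\item[(c)] $\sum_{j:\,t\in Y_j}d_j\le B+1$ for every time $t$.
\end{itemize}
\end{lem}
\begin{proof}
The function $\tau$ is strictly increasing. Part (a) follows from Lemma~\ref{lem:pauses}(iii) and $\sum_jw_j\le mC^*$. Part (b) follows from $\sigma_i+x_i\le\sigma_j$.

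For (c), consider the tasks whose windows contain $t$, and let $i$ be one with the largest $\sigma_i$. Each of these tasks $j$ has $\tau(\sigma_i)\le t<\tau(\sigma_j+x_j)$, and hence $\sigma_j\le\sigma_i<\sigma_j+x_j$. Now apply Lemma~\ref{lem:pauses}(ii).
\end{proof}

\subsection{Allotments and slots}\label{sec:slots}
We cut the window $Y_j$ into $\nu_j$ half-open \emph{slots} of equal length. If task $j$ reserves $l_j$ processors in a uniformly random slot, its expected load at any time of its window is $l_j/\nu_j$. The next lemma keeps this load close to $d_j$, without any convexity.

\begin{lem}[Slots]\label{lem:slots}
For every task one can compute an allotment $l_j$ and an integer $1\le\nu_j\le kn$ such that
\begin{itemize}
\item[(i)] $p_j(l_j)\le y_j/\nu_j$;
\item[(ii)] $l_j/\nu_j\le(1+1/k)\,d_j$;
\item[(iii)] $\nu_j=1$ or $l_j\le2k$.
\end{itemize}
\end{lem}
\begin{proof}
We omit the index $j$. By Lemma~\ref{lem:pauses}(i),
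\[
\sum_l\theta_l\big(W(l)+d\,p(l)\big)=w+d\,x\le d\,y.
\]
Hence some allotment $h$ satisfies
\begin{equation}\label{eq:mode}
(h+d)\,p(h)\le d\,y.
\end{equation}
Put
\[
\nu=\Big\lceil\frac{\min\{h,k\}}{d}\Big\rceil,\qquad l=\min\{h,\lceil d\nu\rceil\}.
\]
Since $d\ge1/n$, we have $1\le\nu\le kn$.

(i) If $l=h$, then~\eqref{eq:mode} gives $\nu<h/d+1\le y/p(h)$. If $l<h$, then $l\ge d\nu$, and \Atwo\ and~\eqref{eq:mode} give $p(l)\le W(h)/l\le dy/(d\nu)=y/\nu$.

(ii) If $h\le k$, then $l\le h\le d\nu$. If $h>k$, then $d\nu\ge k$, so $l<d\nu+1\le(1+1/k)\,d\nu$.

(iii) If $\nu\ge2$, then $d<k$. Hence $d\nu<k+d<2k$ and $l\le2k$.
\end{proof}

\subsection{Selecting the slots}\label{sec:select}
Suppose that every task $j$ has selected a slot $Q_j$, with left endpoint $t_j$. Let
\[
\Lambda(t)=\sum_{j:\,t\in Q_j}l_j.
\]
We call task $j$ \emph{displaced} if $\Lambda(t_j)>m-2g$. Let $U$ be the sum of $W_j(l_j)$ over the displaced tasks. We do not try to avoid all overloads, which would bring a dependence on $n$ into the bound. It is enough to make $U$ small.

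\begin{lem}[Selection]\label{lem:select}
A selection with $U\le mT/k^2$ can be computed deterministically in polynomial time.
\end{lem}
\begin{proof}
Let $\xi=1+1/(4k^2)$ and
\[
\Gamma=\sum_jW_j(l_j)\,\xi^{\Lambda(t_j)-(m-2g)}.
\]
Every selection has $U\le\Gamma$. We first bound $\Ex[\Gamma]$ when the slots are selected independently and uniformly.

\emph{Expected load.} By Lemmas~\ref{lem:slots}(ii) and~\ref{lem:windows}(c), every fixed time $t$ has
\begin{equation}\label{eq:mean}
\Ex[\Lambda(t)]\le(1+1/k)(B+1)\le B+1+g=m-4g+1.
\end{equation}
Together with Lemmas~\ref{lem:slots}(i) and~\ref{lem:windows}(a), this gives
\begin{equation}\label{eq:totalwork}
\sum_jW_j(l_j)\le\sum_j\frac{l_jy_j}{\nu_j}=\int_0^T\Ex[\Lambda(t)]\,dt\le mT.
\end{equation}

\emph{One task.} Fix $j$ and condition on its slot, so that $t=t_j$ is fixed. By Lemma~\ref{lem:slots}(iii), the conditioning raises the expectation of $\Lambda(t)$ by at most $2k$. By~\eqref{eq:mean} and~\eqref{eq:gB}, the conditional expectation $\mu$ satisfies $\mu\le m-3g$.

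The load $\Lambda(t)$ is a sum of independent non-negative terms, one for each task. Each term $X$ is constant or bounded by $2k$. Let $\lambda=\ln\xi$, so that $2k\lambda\le1$. Since $\exp(v)\le1+v+v^2$ on $[0,1]$, a term bounded by $2k$ satisfies
\[
\Ex[\xi^X]\le1+(\lambda+2k\lambda^2)\Ex[X]\le\exp\big((\lambda+2k\lambda^2)\Ex[X]\big).
\]
The outer inequality also holds for a constant term. Multiplying over the tasks, we obtain
\[
\Ex\big[\xi^{\Lambda(t_j)-(m-2g)}\ \big|\ Q_j\big]\le\exp\big(\lambda(\mu-m+2g)+2k\lambda^2\mu\big)\le\exp\Big(-\frac{\lambda m}k+2k\lambda^2m\Big).
\]
We have $\lambda=u/(4k^2)$ for some $u\in[0.9,1]$. By~\eqref{eq:k}, the last exponent is
\[
-(2u-u^2)\frac{m}{8k^3}\le-\frac m{9k^3}\le-2\ln k.
\]
With~\eqref{eq:totalwork} we conclude that $\Ex[\Gamma]\le mT/k^2$.

\emph{Derandomization.} Fix the slots one task at a time, always choosing a slot that minimizes the conditional expectation of $\Gamma$. This expectation never increases, so the final selection has $U\le\Gamma\le mT/k^2$. Each conditional expectation is a sum over the tasks $j$ and their at most $kn$ slots. By independence, each summand is a product of $O(n)$ explicit rational numbers, in which $\xi$ occurs with integer exponents of absolute value at most $m$. It can therefore be evaluated exactly in polynomial time.
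\end{proof}

\subsection{Removing the overloads}\label{sec:repair}

\begin{lem}[Repair]\label{lem:repair}
From any selection one can construct in polynomial time a feasible schedule with $\Cmax\le T+U/g$.
\end{lem}
\begin{proof}
\emph{Construction.} Displaced tasks run on $2g$ \emph{reserve} processors, and the other tasks run on the remaining $m-2g$ processors. We process the tasks in non-decreasing order of $t_j$ and maintain a delay $\delta$, which starts at $0$ and never decreases.
\begin{itemize}
\item If $j$ is not displaced, start it at time $t_j+\delta$ on $l_j$ processors.
\item If $j$ is displaced, let $l'_j=\min\{l_j,g\}$. Increase $\delta$ by the least amount, possibly zero, for which $l_j'$ reserve processors are idle at time $t_j+\delta$. Start $j$ on $l'_j$ reserve processors at that time. If $l_j>g$, then increase $\delta$ further by $p_j(g)$.
\end{itemize}
The quantity $t_j+\delta$ never decreases during this process. With the value of $\delta$ at the end of the step for task $j$, we have
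\begin{equation}\label{eq:slotend}
C_j\le t_j+y_j/\nu_j+\delta.
\end{equation}
Indeed, a task that keeps its allotment fits into its slot by Lemma~\ref{lem:slots}(i). A task whose allotment is reduced completes at $t_j+\delta$.

\emph{Precedence constraints.} Suppose that $Q_i$ ends no later than $Q_j$ begins. Then $i$ is processed before $j$, and~\eqref{eq:slotend} gives $C_i\le S_j$. By Lemma~\ref{lem:windows}(b), this covers every arc $i\prec j$.

\emph{Capacity.} Consider non-displaced tasks that run at a common time. By the previous paragraph, their slots intersect pairwise. Let $j$ be one of them with the largest $t_j$. All their slots contain $t_j$, so they use at most $\Lambda(t_j)\le m-2g$ processors.

When a displaced task starts, all tasks processed before it have already started. Their load on the reserve does not increase from then on. Hence adding the task keeps the load on the reserve at most $2g$.

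\emph{Makespan.} An increase of the delay from $\delta$ to $\delta'$ in the step for task $j$ corresponds to the time interval $[t_j+\delta,t_j+\delta')$. These intervals are pairwise disjoint. Throughout each of them at least $g$ reserve processors are busy: either fewer than $l_j'\le g$ of them are idle, or task $j$ itself uses $g$ of them. By \Atwo, the total work on the reserve is at most $U$. The final delay is therefore at most $U/g$. The claim follows from~\eqref{eq:slotend} and Lemma~\ref{lem:windows}(a).
\end{proof}

\begin{thm}[Monotone tasks]\label{thm:large}
Assume \Aone\ and \Atwo. If $k\ge7$ and $m\ge18k^3\ln k$, then $\STRETCH(k)$ is a deterministic polynomial-time algorithm with
\[
\Cmax\le\Big(2+\frac8{k-6}\Big)C^*\le\Big(2+\frac8{k-6}\Big)\OPT.
\]
In particular, the problem can be approximated within $2+O((\log m/m)^{1/3})$.
\end{thm}
\begin{proof}
Since $k\le m$, all steps take time polynomial in the input size. Lemmas~\ref{lem:select} and~\ref{lem:repair} and $g\ge m/k$ give $\Cmax\le(1+1/k)T$. By~\eqref{eq:gB},
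\[
\frac{\Cmax}{C^*}\le\Big(1+\frac1k\Big)\Big(1+\frac k{k-6}\Big)=2+\frac{8k-6}{k(k-6)}<2+\frac8{k-6}.
\]
For large $m$, the value $k=\lfloor(m/(6\ln m))^{1/3}\rfloor$ satisfies~\eqref{eq:k}, because $18k^3\ln k\le6k^3\ln m\le m$. For the finitely many remaining values of $m$, running the tasks one after another on one processor gives $\Cmax\le\sum_jw_j\le mC^*$.
\end{proof}

\begin{rem}
Chen~\cite{Chen26} showed that, without convexity, a rounding rule that sees only one task and guarantees the time factor $a$ has worst-case work factor at least $a/(a-1)$. Theorem~\ref{thm:large} is consistent with this. The allotment of Lemma~\ref{lem:slots} depends on $d_j$ and $y_j$, and these depend on the other tasks. A single task may be slowed down by a large factor, but only if its window already contains long pauses.
\end{rem}

\section{Limits of the Approach}\label{sec:limits}
Svensson~\cite{Svensson11} proved the following: under the variant of the Unique Games Conjecture introduced by Bansal and Khot~\cite{Bansal09}, it is NP-hard to approximate $P|prec|C_{\max}$ within any constant below $2$. Let $\mathrm{gap}(m)$ be the supremum of $\OPT/C^*$ over the monotone instances with $m$ processors.

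\begin{prop}\label{prop:limits}
\textup{(a)} Under this conjecture and $\mathrm P\ne\mathrm{NP}$, there are no constants $\varepsilon>0$ and $m_0$ such that a polynomial-time algorithm has ratio $2-\varepsilon$ on all monotone instances with $m\ge m_0$.

\textup{(b)} $2-\frac2{m+1}\le\mathrm{gap}(m)\le2+O((\log m/m)^{1/3})$.

Both statements remain true for the subclasses of convex work and concave speedup.
\end{prop}
\begin{proof}
A task whose processing time does not depend on its allotment satisfies \Aonec, \Atwo\ and \Athree.

(a) In $P|prec|C_{\max}$ we may assume $m\le n$, so the tables of processing times have polynomial size. Use the supposed algorithm for $m\ge m_0$, and Graham's $(2-1/m)$-approximation for $m<m_0$. This gives the ratio $\max\{2-\varepsilon,2-1/m_0\}<2$, contrary to Svensson's theorem.

(b) The upper bound is Theorem~\ref{thm:large}. The lower bound is the classical example, also given in~\cite{Chen26}. Take a chain of $m$ unit tasks followed by $m^2$ independent unit tasks, all without speedup. Then $C^*=m+1$ and $\OPT=2m$.
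\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
Choosing allotments according to the surrounding load lowers the ratio for convex work from $2.8027$ to $2.617$, and to $2.563$ for concave speedup, for every number of processors. As $m$ grows, the ratio tends to $2$ for all monotone tasks. In this limit, malleable tasks admit the same guarantee as sequential tasks, and convexity plays no role.

We have not obtained the ratio $2+\varepsilon$ for every $m$. The constants of Theorem~\ref{thm:large} are not optimized, and its bound drops below $2.617$ only when $m$ is several hundred thousand. For small $m$ without convexity we claim no improvement. The main remaining question is whether $\mathrm{gap}(m)\le2$ for every $m$, and whether a schedule of length $2C^*$ can be found in polynomial time.

\end{document}
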